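# Isometric sections of submetries: a short proof of the theorems of Li and Rong

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give short proofs of Theorems A and F, the two main results of Li and Rong's paper *Open Alexandrov spaces of nonnegative curvature*. Both are derived from one splitting theorem. The same argument proves their conjectures that a weakly integrable submetry onto a space without boundary is integrable, and that an integrable Sharafutdinov retraction splits the universal cover in every codimension.

## 1. Introduction

Alexandrov spaces are complete and finite-dimensional. A geodesic is a shortest path, and a convex set contains all geodesics between its points. We write $C(\cdot)$ for the Euclidean cone.

Let $f:X\to Y$ be a submetry of Alexandrov spaces. We assume $\dim Y\ge1$, since everything below is trivial for a point. For $x\in X$ and $y=f(x)$, the horizontal and vertical directions are
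$$H_x=\{\xi\in\Sigma_xX:\ |d_xf(\xi)|=1\},\qquad V_x=\{\xi\in\Sigma_xX:\ |\xi H_x|=\pi/2\}.$$
A geodesic $[xx']$ is *horizontal* if $|f(x)f(x')|=|xx'|$.

A *section* over $U\subset Y$ is a 1-Lipschitz map $s:U\to X$ with $f\circ s=\mathrm{id}$. It automatically preserves distances. It is *global* if $U=Y$. Following [LR], $f$ is *weakly integrable* if every $x$ lies on a section $s$ over a neighborhood of $f(x)$. It is *integrable at $x$* if, in addition, $H_x=ds(\Sigma_yY)$, or equivalently if $d_xf$ is injective on $H_x$.

### Known results

Li and Rong proved the following two theorems.

**Theorem A** [LR]. *Let $f:X\to Y$ be a weakly integrable submetry.*

- **(A1)** *For every $x$, the map $d_xf:H_x\to\Sigma_yY$ is a weakly integrable submetry. It has a global section through every direction tangent to a local section of $f$. If $\partial\Sigma_yY=\emptyset$, then $\partial H_x=\emptyset$.*
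- **(A2)** *If $\partial Y=\emptyset$ and $E\subset Y$ is extremal, then $f^{-1}(E)$ is extremal.*
- **(A3)** *If $\partial Y=\emptyset$ and $E$ is a primitive extremal subset with main part $\mathring E$, then $\dim V_x$ is constant on each component of $f^{-1}(\mathring E)$.*

A space is *topologically nice* if all its iterated spaces of directions are homeomorphic to spheres.

**Theorem F** [LR]. *Let $X$ be an open, topologically nice Alexandrov space of curvature $\ge0$, with a soul $S$ of codimension two and Sharafutdinov retraction $\phi:X\to S$. Then one of the following holds.*

- **(F1)** *The soul is topologically nice, $\phi$ is a fiber bundle with fiber $\mathbb R^2$, and $\operatorname{gexp}:C(\Sigma^\perp S)\to X$ is a bundle isomorphism.*
- **(F2)** *The universal cover splits isometrically as $\tilde X=\tilde S\times\phi^{-1}(p)$. Moreover $\tilde S=\mathbb R^k\times\hat S$, where $\hat S$ is compact and simply connected, and $k$ is the maximal rank of a free abelian subgroup of $\pi_1(X)$.*

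As in [LR], the union $C(\Sigma^\perp S)$ of the normal cones has the topology pulled back by $\operatorname{gexp}$. The fiber in (F2) has its intrinsic metric.

To my knowledge, the proofs in [LR] are the only ones available. Their proof of Theorem A uses the relative form of Perelman's stability theorem, canonical neighborhoods, several inductions on strainer numbers, and a new criterion for extremality. Their proof of Theorem F starts from an earlier dichotomy of Li [Li]. It then uses their Theorems A, B, C and E, followed by an almost-everywhere case analysis specific to codimension two.

### What is new

**Theorem 1.** *Let $X,Y$ be Alexandrov spaces, where $X$ has curvature $\ge0$ and $\partial Y=\emptyset$. Let $f:X\to Y$ be 1-Lipschitz, and suppose every point of $X$ lies on a global section. Then for any two global sections $s,s'$, the number $\rho=|s(y)s'(y)|$ is independent of $y$, and*
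$$|s(y)s'(z)|^2=|yz|^2+\rho^2 .$$
*Thus $f$ is the projection of a metric product $X=Y\times F$.*

**Theorem 2.** *Let $f:X\to Y$ be a weakly integrable submetry. Boundaries and any lower curvature bound are allowed.*

1. *The map $f$ is integrable at every point over $Y\setminus\partial Y$.*
2. *For every $x$, each point of $T_xX$ lies on a global section of $d_xf$.*
3. *If $y=f(x)\notin\partial Y$, then $d_xf$ is the projection of a metric product $T_xX=T_yY\times C(V_x)$.*

**Corollary 3.** *Suppose in addition that $X$ has curvature $\ge0$ and $\partial Y=\emptyset$. Then the lift of $f$ to the universal covers is the projection of a metric product $\tilde X=\tilde Y\times F$.*

Theorem A follows from Theorem 2 in a few lines. Together with Lemma 7 below, these results also prove Conjectures 0.9 and 0.11 of [LR], of which special cases were proved there.

No result of [LR] is used, and neither are the stability theorem, canonical neighborhoods or the stratification by extremal subsets. For Theorem F we start from Li's dichotomy, exactly as [LR] does, and replace everything after it. The other results do not depend on [Li].

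The key observation is that the reciprocal of the local Lipschitz constant of the projection along sections is concave on each section. This replaces the Jacobi field arguments of the Riemannian theory [Wa, Wi]. Three auxiliary ideas come from [LR]: comparing fibers by lifted gradient flows (see also [KL]), inducting through $H_x\to\Sigma_yY$, and coning off a covering of this map.

## 2. Standard facts

We freely use comparison, non-branching of geodesics, the first variation formula, and the basic properties of cones and coverings [BGP, BBI]. Semiconcave functions are locally Lipschitz, and $\lambda$-concave means $g''\le\lambda$ along unit-speed geodesics. In curvature $\ge0$, the squared distance to a closed set is 2-concave.

**(S1) Submetries** [KL]. A submetry satisfies $d_A\circ f=d_{f^{-1}(A)}$. Its rescalings at $x$ converge to a homogeneous submetry $d_xf:T_xX\to T_yY$. Its lift to the universal covers is a submetry.

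**(S2) Gradient flows** [Pt2, §§1–2]. A $\lambda$-concave function $g$ satisfies $dg(\xi)\le\langle\nabla g,\xi\rangle$. Its gradient flow at time $t$ is $e^{\lambda t}$-Lipschitz.

**(S3) Polar vectors** [Pt2, §1.3]. Let $\partial Y=\emptyset$, let $g$ be semiconcave, and let $\varepsilon\ge0$. If $d_yg\ge-\varepsilon$ on $\Sigma_y$, then $d_yg\le\varepsilon$ on $\Sigma_y$. Indeed, each unit vector $\xi$ has a polar vector $\xi^*$ with $|\xi^*|\le1$ and $dg(\xi)+dg(\xi^*)\le0$.

**(S4) Regular points** [BGP; Pt1 for convexity]. The points with Euclidean tangent cone are manifold points and form a dense convex set. For each of them, a strainer provides a neighborhood $U$, finitely many points $p_j\notin\bar U$, and $\alpha<\pi/2$ with the following property. Every direction at every point of $U$ makes angle $\le\alpha$ with a geodesic to some $p_j$.

**(S5) The boundary** [Pe1; Pt2, §3.3]. The boundary is closed, and its complement is dense and convex. If it is nonempty, the distance $d$ to it is concave in curvature $\ge0$. In curvature $\ge-1$ it satisfies $(\sinh d)''\le\sinh d$.

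**(S6) Strictly concave functions** [Pe2; Ka, §4]. Let $(Y_i,y_i)\to(Y,y)$ with a common lower curvature bound and without collapse; the constant sequence is allowed. For some $r,\lambda>0$ and all large $i$, there are $(-\lambda)$-concave functions $g_i$ on $B(y_i,r)$ that converge uniformly to a $(-\lambda)$-concave function $g$ with maximum at $y$.

## 3. The splitting theorem

**Lemma 4.** *Let $Y$ have curvature $\ge0$ and no boundary, and let $R$ be its regular set. Every continuous concave function $u:R\to[0,\infty)$ is constant.*

*Proof.* We may assume $\inf u=0$. Let $K\subset Y\times\mathbb R$ be the closure of the convex set $\{(y,t):y\in R,\ t\le u(y)\}$. It is a nonnegatively curved Alexandrov space containing $Y\times(-\infty,0]$. For $y\in R$, continuity of $u$ shows that $(y,t)$ is interior to $K$ if $t<u(y)$, and lies outside $K$ if $t>u(y)$.

The point $q=(y,u(y))$ lies in $\partial K$. Otherwise $T_qK$, a full-dimensional convex cone without boundary in a Euclidean space, would be the whole space. Then $q$ would be a manifold point of both $K$ and $Y\times\mathbb R$, hence interior to $K$ by invariance of domain.

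By (S5), the function $w(y)=\operatorname{dist}((y,0),\partial K)$ is concave, nonnegative and 1-Lipschitz on all of $Y$. On $R$ we have $w\le u$, and $w>0$ wherever $u>0$. So it suffices to show that $w$ is constant.

Fix $p\in Y$ and $\varepsilon>0$, and let $y$ minimize $w+\varepsilon d_p$. Then $d_yw\ge-\varepsilon$ on $\Sigma_y$, so $d_yw\le\varepsilon$ by (S3). By concavity, for every $z$,
$$w(z)\le w(y)+\varepsilon|yz|\le w(y)+\varepsilon|py|+\varepsilon|pz|\le w(p)+\varepsilon|pz|.$$
Letting $\varepsilon\to0$ gives $w(z)\le w(p)$ for all $p,z$. ∎

### Proof of Theorem 1

In this proof all sections are global. The hypothesis implies that $f$ is a submetry and that $Y$ has curvature $\ge0$. Let $R$ be the regular set of $Y$.

Every horizontal geodesic $\sigma$ lies on a section. Indeed, take a section $s$ through its midpoint. Either half of $\sigma$, joined to the opposite half of $s\circ f\circ\sigma$, is a geodesic. Hence $\sigma=s\circ f\circ\sigma$ by non-branching.

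**Step 1: the projection along sections.** We claim that each point of $R$ is the center of a ball $U$ on which, for some $\Lambda$,
$$|s(b)s'(b)|\le e^{\Lambda\max(|bz|,|bz'|)}\,|s(z)s'(z')| \tag{1}$$
for all $b,z,z'\in U$ and all sections $s,s'$.

Take $p_j$ from (S4), and put
$$g(z)=\min_j\left(|p_jz|^2-|p_jb|^2\right).$$
Both $g$ and $g\circ f$ are 2-concave, by (S1). Hinge comparison gives $c>0$ such that $g(z)\le-2c|bz|$ for all $b,z$ in a small ball, whose diameter we take to be less than $c$. For $z\ne b$ in this ball, 2-concavity gives $d_zg(\uparrow_z^b)\ge2c-|bz|\ge c$.

Let $U$ be the concentric ball with one third of the radius. For $b,z\in U$, the gradient curve of $g$ from $z$ therefore reaches $b$ by time $|bz|/c$, and then stays there.

Since $f$ is 1-Lipschitz and $s$ is an isometric right inverse, $\nabla(g\circ f)=ds(\nabla g)$ along $s$. So sections carry gradient curves of $g$ to gradient curves of $g\circ f$. Now (S2) gives (1) with $\Lambda=2/c$.

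Let $R'$ be the union of these balls, and put $O=f^{-1}(R')$. The set $R'$ is open, dense and connected. Chaining (1), for all $b,z\in R'$ we get
$$|s(b)s'(b)|\le\mathrm{const}(b,z)\,|s(z)s'(z)|. \tag{2}$$
So for each $b\in R'$, the formula $\psi_b(s(z))=s(b)$ defines a locally Lipschitz map $\psi_b:O\to f^{-1}(b)$.

Fix $a\in R$, write $\psi=\psi_a$, and set
$$L(x)=\lim_{r\to0}\operatorname{Lip}\left(\psi|_{B(x,r)}\right).$$
This function is finite and upper semicontinuous on $O$. From (1) and $\psi=\psi\circ\psi_b$ we obtain
$$L(s(a))\le1,\qquad L(s(z))\le e^{\Lambda|bz|}L(s(b))\quad(b,z\in U).$$
Thus, on $R'$, the function $L\circ s$ is either identically zero or positive and continuous.

**Step 2: a Pythagorean estimate.** Every unit-speed geodesic $c:[0,\ell]\to O$ from $x$ to $p$ satisfies
$$|\psi(x)\psi(p)|^2\le\left(|xp|^2-|f(x)f(p)|^2\right)\cdot\frac1\ell\int_0^\ell L(c(t))^2\,dt. \tag{3}$$

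To prove this, let $r(t)$ be the distance from $c(t)$ to the fiber through $p$, and let $w(t)=|\psi(x)\psi(c(t))|$. We claim that
$$|w'|\le L(c(t))\sqrt{1-r'^2}$$
at each interior $t$ where both derivatives exist. This is clear if $r'=0$.

Otherwise, choose the sign $\pm$ so that $r(t\pm h)<r(t)$ for small $h>0$. By the first variation formula, $|r'|=\cos\theta$, where $\theta$ is the angle between this direction of $c$ and some shortest path $\sigma$ from $c(t)$ to the fiber. The path $\sigma$ is horizontal, so $\psi$ is constant on its initial part. Hinge comparison gives
$$|c(t\pm h)\,\sigma(h\cos\theta)|\le h\sin\theta,$$
and the claim follows.

Two applications of Cauchy–Schwarz now give
$$w(\ell)^2\le\left(\ell-\int_0^\ell r'^2\right)\int_0^\ell L^2\le\left(\ell-\frac{r(0)^2}{\ell}\right)\int_0^\ell L^2 .$$
Since $r(0)=|f(x)f(p)|$, this is (3).

**Step 3: if $L\circ s>0$, then $u=1/(L\circ s)$ is concave on $R$.** Let $\gamma:[-T,T]\to R$ be a unit-speed geodesic. Put $b=\gamma(0)$, $x=s(b)$, and
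$$A_\pm=\frac1T\int_0^Tu(\gamma(\pm t))^{-2}\,dt .$$

Choose distinct $x_i,x_i'\to x$ with $|\psi(x_i)\psi(x_i')|/|x_ix_i'|\to L(x)$. Replacing them by their images under $\psi_b$ and using (1), we may assume that both lie in $f^{-1}(b)$. Let $s_i$ be the section through $x_i$, and put $p_i^\pm=s_i(\gamma(\pm T))$.

The point $x_i$ is the midpoint of a geodesic $[p_i^-p_i^+]$. Nonnegative curvature therefore gives
$$\left(|x_i'p_i^+|^2-T^2\right)+\left(|x_i'p_i^-|^2-T^2\right)\le2|x_ix_i'|^2 .$$

By (2), $p_i^\pm\to s(\gamma(\pm T))$. Each half of $s\circ\gamma$ is the only geodesic between its endpoints. So the geodesics $[x_i'p_i^\pm]$ converge to these halves, and they lie in $O$ for large $i$. By (3) and the upper semicontinuity of $L$,
$$|\psi(x_i')\psi(x_i)|^2=|\psi(x_i')\psi(p_i^\pm)|^2\le\left(|x_i'p_i^\pm|^2-T^2\right)(A_\pm+o(1)).$$
Combining the last two displays and passing to the limit yields
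$$\frac1{A_+}+\frac1{A_-}\le2u(b)^2. \tag{4}$$

If $u\circ\gamma$ is replaced by a positive affine function $l$, then $1/A_\pm=l(0)l(\pm T)$, and (4) is an equality.

Suppose $u$ dips below a chord along some geodesic. Recenter the geodesic at the last point where the difference between $u$ and the chord is minimal. Then some affine $l$ satisfies $l\le u\circ\gamma$ near $0$, with equality at $0$ and strict inequality to the right of $0$. For small $T$, this contradicts (4). So $u$ is concave.

**Step 4: conclusion.** By Lemma 4, $L\circ s$ is constant on $R$ for every section $s$. Since $L(s(a))\le1$, we have $L\le1$ on $f^{-1}(R)$.

Every regular point $x$ of $X$ lies over $R$. Indeed, a section embeds $T_{f(x)}Y$ in the Euclidean space $T_xX$ as a convex cone without boundary, that is, as a linear subspace. By (S4), we can therefore apply (3) with $L\le1$ to any two regular points of $X$. By density and continuity,
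$$|s(y)s'(z)|^2\ge|yz|^2+|s(a)s'(a)|^2,$$
first for $y,z\in R'$ and $a\in R$, and then for all $y,z,a\in Y$.

Taking $z=y$ shows that $\rho=|s(a)s'(a)|$ is independent of $a$. The 2-concave function $z\mapsto|s(y)s'(z)|^2$ thus has its minimum $\rho^2$ at $y$. Its differential there vanishes by (S3). Hence it is at most $\rho^2+|yz|^2$, which is the reverse inequality. ∎

## 4. Continuing sections

In this section $f:X\to Y$ is a weakly integrable submetry. By Arzelà–Ascoli, sections through a convergent sequence of points subconverge to a section. The same holds under rescaling. We also use the following uniqueness property.

**(U)** *Let $f$ be integrable at $x$. Let $s$ be a section through $x$ over a convex set or over a ball centered at $f(x)$. For $b$ in its domain, $s(b)$ is the only point of $f^{-1}(b)$ at distance $|f(x)b|$ from $x$. In particular, every section through $x$ agrees with $s$ wherever both are defined.*

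Indeed, a geodesic $\sigma$ from $x$ to such a point is horizontal. Since $d_xf$ is injective on $H_x$, the geodesics $\sigma$ and $s\circ f\circ\sigma$ have the same initial direction. So they coincide.

Call a bounded open convex set $U\subset Y$ a *cell* if it carries a continuous strictly concave function whose superlevel sets are all compact.

In (S6), add a constant so that $g(y)$ is small and positive. Then $\{g_i>0\}$ is a cell for large $i$, with function $\log g_i$. Thus, for each $\delta>0$, there is $\varepsilon>0$ such that $B(y_i,\varepsilon)$ lies in a cell of diameter less than $\delta$ for all large $i$. In particular, cells cover every Alexandrov space.

**Lemma 5.** *Let $U$ be a cell and let $x\in f^{-1}(U)$. If $f$ is integrable at all points of $f^{-1}(U)$ within distance $2\operatorname{diam}U$ of $x$, then $x$ lies on a section over $U$.*

*Proof.* Let $g$ be the function on $U$, let $a$ be its maximum point, and put $K_t=\{g\ge t\}$. Choose $x_0\in f^{-1}(a)$ with $|xx_0|=|f(x)a|$. Every section through $x_0$ over a subset of $U$ takes values at points where $f$ is integrable.

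Let $I$ be the set of $t\le g(a)$ for which there is a section over $K_t$ through $x_0$. It is an interval containing $g(a)$. It is closed by Arzelà–Ascoli, because $\{g>t\}$ is dense in $K_t$ when $t<g(a)$.

To see that $I$ is open, let $s$ be such a section over $K_t$. For $z\in K_t$, take a section $s_z$ through $s(z)$ over a ball centered at $z$. By (U), it agrees with $s$ wherever both are defined. By compactness we may therefore take all these balls to have one radius $\delta$.

If $|zz'|<\delta$, then $s_{z'}$ passes through $s(z)$, so it agrees with $s_z$ by (U). The restrictions to the balls $B(z,\delta/2)$ thus glue to a locally isometric right inverse of $f$ near $K_t$. Its domain contains $K_{t'}$ for some $t'<t$. On this convex set it is 1-Lipschitz, so $t'\in I$.

Hence $I=(-\infty,g(a)]$, and in the limit we get a section over $U$ through $x_0$. It passes through $x$ by (U). ∎

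**Lemma 6.** *If $f$ is integrable everywhere and $Y$ is simply connected, then every point of $X$ lies on a global section.*

*Proof.* By Lemma 5 and (U), each germ of a section at a point of a cell extends uniquely over that cell. So the germs form a covering space of $Y$, which must be trivial. Each sheet gives a locally isometric right inverse of $f$. This is 1-Lipschitz because $Y$ is a length space. ∎

**Lemma 7.** *Let $h:H\to\Sigma$ be an everywhere integrable submetry between Alexandrov spaces of curvature $\ge1$ and positive dimension. If $\partial\Sigma=\emptyset$, then $h$ is a local isometry.*

*Proof.* If $\dim H=1$, then $\Sigma$ is a circle and sections over open arcs have open images. This proves the claim in that case.

If $\dim H\ge2$, the universal cover $\tilde H$ is compact and has curvature $\ge1$. By Lemma 6, each of its points lies on a global section of the lift $\tilde h:\tilde H\to\tilde\Sigma$. Taking cones, we see that Theorem 1 applies to $C(\tilde H)\to C(\tilde\Sigma)$.

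The cones over the sections all pass through the vertex, so by Theorem 1 they coincide. Hence $\tilde h$ is an isometry. ∎

## 5. Proofs of Theorem 2, Corollary 3 and Theorem A

We first record two elementary properties of $D=d_xf$.

The function $|Dv|^2-|v|^2$ on $T_xX$ is nonpositive. It is also concave, since $|Dv|$ is the distance to $D^{-1}(0)$ and $(|v|^2)''=2$ along geodesics of a cone. So its zero set $C(H_x)$ is convex. In particular, if $\dim Y\ge2$, then $H_x$ is a connected Alexandrov space of curvature $\ge1$.

Next, suppose $v\in H_x$ and $w\in T_xX$ satisfy $\operatorname{dist}(v,w)=\operatorname{dist}(Dv,Dw)$. The function
$$t\mapsto\operatorname{dist}(tv,w)^2-\operatorname{dist}(tDv,Dw)^2,\qquad t\ge0,$$
is affine and nonnegative, and it vanishes at $t=1$. So it vanishes at $t=0$, which means $w\in C(H_x)$. Consequently:

**(H)** *The map $D:H_x\to\Sigma_yY$ is a submetry. Any section of $D:T_xX\to T_yY$ through a point of $H_x$ restricts to a section of this submetry.*

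### Proof of Theorem 2(1)

We use induction on $m=\dim Y$. If $m=1$ and $y\notin\partial Y$, then $T_yY=\mathbb R$, and a section gives two opposite directions in $H_x$. Any horizontal direction is at distance $\pi$ from one of them, so it equals the other.

Let $m\ge2$. In the open set $f^{-1}(Y\setminus\partial Y)$, let $Z$ be the relative closure of the set of non-integrable points. Suppose $Z\ne\emptyset$. The locally compact space $Z$ is the union of the closed subsets
$$Z_j=\{z\in Z:\ z\text{ lies on a section over }B(f(z),1/j)\}.$$
By Baire's theorem, some $Z_j$ has nonempty interior in $Z$. Choose a non-integrable point $x$ in this interior, and put $y=f(x)$.

We claim that $d_xf$ is weakly integrable. Let $v\in T_xX$ be the limit of points $x_i\in\lambda_iX$, where $\lambda_i\to\infty$. Measure distances in the rescaled spaces. After passing to a subsequence, there are two cases.

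- **$\operatorname{dist}(x_i,Z)\to0$.** We may take $x_i\in Z$, and then $x_i\in Z_j$ for large $i$. The sections over the balls $B(f(x_i),\lambda_i/j)$ subconverge to a global section through $v$.
- **$\operatorname{dist}(x_i,Z)>2\delta$ for some $\delta>0$.** For large $i$, the map $f$ is integrable on $\bar B(x_i,2\delta)$. For a fixed $\varepsilon>0$, the ball $B(f(x_i),\varepsilon)$ lies in a cell of diameter less than $\delta$. Lemma 5 gives sections through $x_i$ over these balls. They subconverge to a local section through $v$.

This proves the claim. By (H), the restriction $h:H_x\to\Sigma_yY$ of $d_xf$ is a weakly integrable submetry. Its base has dimension $m-1$ and no boundary. By induction $h$ is integrable everywhere, so by Lemma 7 it is a local isometry.

Let $s$ be a local section through $x$. Then $ds(\Sigma_yY)$ is open and closed in the connected space $H_x$, so it equals $H_x$. This contradicts the choice of $x$. ∎

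### Proof of Theorem 2(2) and 2(3)

We show that each $y\in Y$ has a neighborhood $U$ such that every point of $f^{-1}(U)$ lies on a section over $U$. Rescaling then gives part (2).

If $y\notin\partial Y$, take a cell containing $y$ and disjoint from $\partial Y$, and apply part (1) and Lemma 5.

If $y\in\partial Y$, rescale so that the curvature is $\ge-1$, and take a cell $U=\{g>0\}$ around $y$ from (S6). The second derivative of $\log g$ is bounded above by a negative constant. By (S5), $(\log\sinh d_{\partial Y})''\le1$. So for small $\varepsilon>0$, the function
$$\log g+\varepsilon\log\sinh d_{\partial Y}$$
makes $U'=U\setminus\partial Y$ a cell. By part (1) and Lemma 5, every point over $U'$ lies on a section over $U'$. These sections extend to $U$ by continuity. Since $f$ is open, $f^{-1}(U')$ is dense in $f^{-1}(U)$, and taking limits gives sections through all remaining points.

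For part (3), apply Theorem 1 to $D=d_xf$. It gives $T_xX=T_yY\times D^{-1}(0)$. The first factor is $C(H_x)$, so the second is $C(V_x)$. ∎

### Proof of Corollary 3

The lift $\tilde X\to\tilde Y$ is a weakly integrable submetry. Apply Theorem 2(1), Lemma 6 and Theorem 1, in that order. ∎

### Proof of Theorem A

**(A1)** By Theorem 2(2) and (H), every point of $H_x$ lies on a global section of $H_x\to\Sigma_yY$. If $\partial\Sigma_yY=\emptyset$, then $y\notin\partial Y$. By Theorem 2(1), $H_x$ is then isometric to $\Sigma_yY$, so it has no boundary.

**(A2)** Let $q\notin f^{-1}(E)$, and let $x$ be a point of $f^{-1}(E)$ nearest to $q$. We must show that $x$ is critical for $d_q$.

By (S1), a geodesic $[xq]$ is horizontal and projects to a shortest path from $E$ to $f(q)$. Let $\xi$ be its direction at $x$, and let $z$ be the midpoint of its projection. Then $y=f(x)$ is a point of $E$ nearest to $z$, and the geodesic $[yz]$ is unique.

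Extremality of $E$ gives $\langle d_xf(\xi),w\rangle\ge0$ for all $w\in T_yY$. By Theorem 2(3),
$$\langle\xi,\eta\rangle=\langle d_xf(\xi),d_xf(\eta)\rangle\ge0\qquad\text{for all }\eta\in T_xX.$$
So $x$ is critical for $d_q$.

**(A3)** By Theorem 2(3), $\dim V_x=\dim X-\dim Y-1$ at every point of $X$. ∎

## 6. Proof of Theorem F

If $S$ is a point, (F2) is trivial, so assume $\dim S\ge1$. Call a ray starting on $S$ *special* if the Busemann function defining $S$ decreases along it at unit speed. Such a ray $\sigma$ satisfies $|\sigma(t)S|=t$ and $\phi(\sigma(t))=\sigma(0)$.

Let $\Sigma_p^\perp$ be the set of directions at $p\in S$ at distance at least $\pi/2$ from $\Sigma_pS$. Let $N_p\subset\Sigma_p^\perp$ be the compact set of directions of special rays. Under the hypotheses of Theorem F, Li [Li] proved the following.

- **(L1)** Either the special rays cover $X$, or $\phi$ is a weakly integrable submetry. This is proved in [Li, §2], after the reduction to the simply connected case in §1.3.
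- **(L2)** A special ray from $p$ and a geodesic $[pq]\subset S$ bound an isometrically embedded flat half-strip, whose third side is a special ray from $q$. The resulting transport $N_p\to N_q$ is an isometry [Li, Lemmas 1.1 and 2.2].
- **(L3)** The space $\Sigma_p^\perp$ is a circle, a segment, or one or two points. The union of the geodesics from $\Sigma_pS$ to $\Sigma_p^\perp$ is isometric to the join $\Sigma_pS*\Sigma_p^\perp$ [Li, Proposition 2.1].

**Case 1: $\phi$ is weakly integrable.** Corollary 3 gives $\tilde X=\tilde S\times F$. Since $\phi$ induces an isomorphism of fundamental groups, the covering map takes a fiber $F$ bijectively and locally isometrically onto $\phi^{-1}(p)$. The stated decomposition of $\tilde S$ is the usual consequence of the line splitting theorem for a compact nonnegatively curved space [CG, §9; BBI, §10.5]. This proves (F2).

**Case 2: the special rays cover $X$.** Fix $p\in S$. By (L2), every point of $X$ lies in a flat half-strip with a corner at $p$, bounded there by a special ray and a geodesic of $S$. By density of geodesic directions and compactness, every direction at $p$ lies on a geodesic of length $\pi/2$ from $\Sigma_pS$ to $N_p$. Hence $N_p=\Sigma_p^\perp$, and (L3) gives
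$$\Sigma_pX=\Sigma_pS*N_p .$$
Since $S$ has codimension two and $\partial X=\emptyset$, the space $N_p$ is a circle.

The space of directions of this join at a point of $N_p$ is the suspension of $\Sigma_pS$. The space of directions of that suspension at a pole is $\Sigma_pS$. So $\Sigma_pS$ is an iterated space of directions of $X$, and $S$ is topologically nice.

Special rays from different points lie in different fibers of $\phi$. Distinct rays from one point meet only there. Hence $\operatorname{gexp}:C(\Sigma^\perp S)\to X$ is a bijection commuting with the projections to $S$. It remains to prove that $\phi$ is locally trivial.

Let $P$ be the set of maps
$$C(N_p)\to X,\qquad tv\mapsto\operatorname{gexp}_q(t\,\iota(v)),$$
where $q\in S$ and $\iota:N_p\to N_q$ is an isometry. These maps are injective and, by hinge comparison, 1-Lipschitz. Give $P$ the topology of locally uniform convergence.

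The space $P$ is compact. Indeed, consider a sequence in $P$ with base points $q_i\to q$. Transport along $[q_iq]$ changes its $i$-th map by at most $|q_iq|$ at each point. The resulting isometries $N_p\to N_q$ subconverge.

The group $G=\operatorname{Isom}(N_p)\cong O(2)$ acts freely on $P$, with quotient $S$. By Gleason's theorem [Gl], a free action of a compact Lie group on a compact Hausdorff space is a principal bundle. Evaluation gives a continuous proper bijection
$$P\times_GC(N_p)\to X$$
over $S$, which is therefore a homeomorphism. So $\phi$ is a fiber bundle with fiber $C(N_p)\cong\mathbb R^2$. This proves (F1). ∎
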